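# On Simple Proofs of Perfect Zero Knowledge Beyond NP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Sasson, Chiesa, Forbes, Gabizon, Riabzev and Spooner [BCFGRS16] proved two theorems on unconditional perfect zero knowledge (PZK) with one prover. We give short proofs of both, with all of their parameters.

1. **#P has PZK Interactive PCPs.** We mask the sumcheck protocol with a random *prover strategy* instead of a random polynomial. The proof needs no low-degree test, no self-correction and no polynomial identity testing.
2. **NTIME(T) has two-round Interactive Oracle Proofs of length $\tilde O(T+b)$ that are PZK against $b$ queries, even for exponential $T$ and $b$.** We observe that the symbols of a Ben-Sasson–Sudan proximity proof are all values of one multilinear polynomial. A few lines of linear algebra then replace the recursive code covers of the original proof.

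**Keywords:** zero knowledge, probabilistically checkable proofs, sumcheck, Reed–Solomon codes

## 1 Introduction

We revisit two constructions in models that combine interaction with oracle access: Interactive PCPs (IPCPs) [KR08] and Interactive Oracle Proofs (IOPs) [BCS16, RRR16].

### 1.1 Perfect zero knowledge with one prover

**Beyond NP.** Ordinary interactive proofs achieve perfect zero knowledge only within $\mathbf{AM}\cap\mathbf{coAM}$ [For87, AH91]. With oracle messages, [BCGV16] achieved it for NP, and [BCFGRS16] for #P and NEXP.

**Masking.** In these protocols the prover sends a random mask $R$, receives a challenge $\rho$, and proves a claim about $R+\rho W$ in place of a secret $W$. Beyond NP the mask is exponentially long. The simulator must therefore sample it one query at a time, without error.

### 1.2 How much machinery does this require?

For #P, [BCFGRS16] mask with a random multivariate polynomial. Soundness then uses a low-degree test and self-correction, and simulation uses deterministic identity testing.

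For NEXP, they sample Reed–Solomon proximity proofs through a theory of local, independent and recursive code covers (their Section 4.3 and Appendices E–H). They combine this with a reduction to randomizable algebraic constraint problems.

Later work reaches stronger conclusions by more elaborate arguments (see Appendix A). We go in the other direction and remove machinery.

### 1.3 Results

We reprove Theorems 1.1 and 1.2 of [BCFGRS16], in the formal versions given there as Theorems 6.2 and 8.1.

**Theorem 1.1** (informal statement of Theorem 5.1). *#P has IPCPs that are perfect zero knowledge against any number of queries.*

The proof is elementary and uses no result about probabilistic checking.

**Theorem 1.2** (informal statement of Theorem 7.1). *NTIME(T) has two-round IOPs that are perfect zero knowledge against $b$ queries, with length $\tilde O(T+b)$ and query complexity $\mathrm{polylog}(T+b)$.*

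Taking $b=2^n$ gives zero knowledge for NEXP against polynomially many queries. Apart from standard field arithmetic, the proof cites two results, neither about zero knowledge: the quasilinear PCP theorem and the bivariate test of Polishchuk and Spielman. The original proof rests on the same PCP machinery, through [BS08] and [BCGV16].

## 2 Techniques

### 2.1 Masking with a strategy

The sumcheck strategies that pass every intermediate check form a vector space. A random element of this space is a tree of univariate polynomials with fresh coefficients at each node. Each value depends on only one path of the tree, so sampling it is easy.

The leaves of this tree are far from any low-degree polynomial, but soundness does not need low degree. On a false claim, different challenges $\rho$ force the prover to explain the same leaves by strategies with different root values. Two such strategies rarely agree on a leaf, so few of them can succeed.

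### 2.2 Proximity proofs as values of one polynomial

Let $\varphi(X)=X^2+X$. A polynomial of degree less than $2^m$ can be written as $F(X,\varphi(X),\dots,\varphi^{m-1}(X))$ with $F$ multilinear. The recursion of [BS08] passes to the rows and columns of a bivariate polynomial. In terms of $F$, this just fixes half of the variables. Hence every symbol, at every depth, is a value of $F$, and the simulator can ignore the recursion.

To prove a statement, the prover hides an ordinary PCP in a random polynomial. The verifier selects some of the PCP's clauses. Each clause becomes a word that has low degree if the clause holds, and one masked proximity test checks all these words.

### 2.3 Roadmap

| Sampling | Soundness | Theorem |
|---|---|---|
| §4.1 and §4.2 | §5 | §5: IPCP for #P |
| §4.1 and §4.3 | §6 and §7 | §7: IOP for NTIME |

## 3 Definitions

### 3.1 Basic notations

We write $\Delta$ for relative Hamming distance, and logarithms are to base 2. As in [BCFGRS16], algorithms may draw uniform field elements. In Sections 6 and 7 the field has characteristic 2, so fair coins suffice. Time and query bounds are computable in polynomial time, and $T(n)\ge n$.

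### 3.2 Single-prover proof systems

In each round of an **IOP**, the verifier sends a message and the prover replies with an oracle. An **IPCP** is an IOP in which all prover messages after the first are read in full. In our protocols the first verifier message is empty. Completeness is always perfect, and soundness holds against unbounded provers. Proof length and query complexity are counted in bits.

A verifier is *public-coin* if its messages are uniformly random and it queries only after the interaction. It is *non-adaptive* if its query positions do not depend on earlier answers.

### 3.3 Zero knowledge

A *straightline simulator* receives only the instance $x$. It takes the prover's place and answers oracle queries, without rewinding. A protocol is **PZK against $b$ queries** if some straightline simulator satisfies the following, for every valid instance and witness and every verifier making $q\le b$ queries:

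- the verifier's view has exactly its real distribution;
- the simulator runs in time $\mathrm{poly}(|x|+q)$.

The verifier may be inefficient and adaptive, and may query at any time. We fix its coins, so it is deterministic. The prover reads a malformed message as zero. To answer a query to a bit, our simulators produce the whole field element containing it.

### 3.4 Results that we cite

**Theorem 3.1** (quasilinear PCPs [BS08, BGHSV05, BCGT13]). *Every relation in NTIME(T) has a binary PCP of length $\tilde O(T)$, with perfect completeness and soundness error $1/2$, such that:*

- *the verifier tosses $\log T+O(\log\log T)$ coins and, in time $\mathrm{poly}(n+\log T)$, outputs its query positions and a decision circuit of size $\mathrm{polylog}\,T$;*
- *the prover, given a witness, runs in time $\mathrm{poly}(n)\cdot\tilde O(T)$.*

The verifier here is the polylogarithmic-time proximity verifier of [BGHSV05] for the construction of [BS08]. It is run on an error-correcting encoding of the instance, whose queried bits it computes itself. The prover's running time is due to [BCGT13], and we use it only to bound our own prover's time.

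**Lemma 3.2** (bivariate test [PS94]; see [BS08, Lemma 6.13]). *There is an absolute constant $C_0$ with the following property. Let $A,B$ be subsets of a finite field $\mathbb F$, let $1\le d\le|A|/8$ and $1\le e\le|B|/8$, and let $g:A\times B\to\mathbb F$. Let $\alpha$ be the average distance of the rows $g(\cdot,y)$ from polynomials of degree less than $d$. Let $\beta$ be the average distance of the columns $g(x,\cdot)$ from polynomials of degree less than $e$. Then $g$ is within distance $C_0(\alpha+\beta)$ of a polynomial $G$ with $\deg_XG<d$ and $\deg_YG<e$.*

## 4 Sampling a masked vector

### 4.1 The masking lemma

Let $V$ be a finite-dimensional space over a finite field $\mathbb F$. Let $\Lambda$ be a family of linear functionals on $V$, each described by at most $s\ge\log|\mathbb F|$ bits.

**Definition 4.1.** $\Lambda$ is *succinct* if, given $\lambda_1,\dots,\lambda_q\in\Lambda$, a basis of $\{(\lambda_1(v),\dots,\lambda_q(v)):v\in V\}$ can be computed deterministically in time $\mathrm{poly}(s+q)$.

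This is the dual form of succinct constraint detection [BCFGRS16].

Fix a solvable list $\Gamma_0$ of equations $\lambda(v)=a$ with $\lambda\in\Lambda$, and a map $e\mapsto W_e$ from challenges to $V$. In the **masking game**, $R$ is a uniform solution of $\Gamma_0$, and an adversary adaptively asks for values $\lambda(R)$ with $\lambda\in\Lambda$. At some point it announces a challenge $e$. From then on it may also ask for values $\lambda(U)$, where $U=R+W_e$.

**Lemma 4.2.** *If $\Lambda$ is succinct, then $q$ questions in the masking game can be simulated exactly, without rewinding, in time $\mathrm{poly}(s+|\Gamma_0|+q)$. The simulator needs to be given $\lambda(W_e)$ only for those $\lambda$ that occur in $\Gamma_0$ or are asked of $R$.*

*Proof.* The simulator keeps a list $\Gamma$ of equations, initially $\Gamma_0$. To *draw* $\lambda$ means to sample $a=\lambda(v)$ for a uniform solution $v$ of $\Gamma$, and then append the equation $\lambda(v)=a$. This takes only Gaussian elimination. Indeed, for uniform $v\in V$, the values of $\lambda$ and of the functionals in $\Gamma$ are jointly uniform in a space whose basis we can compute.

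The simulator acts as follows.

- Before the challenge, it answers a question $\lambda$ by drawing $\lambda$.
- On challenge $e$, it replaces each equation $\lambda(v)=a$ by $\lambda(v)=a+\lambda(W_e)$.
- Afterwards, it draws $\lambda$ to get $a$. It answers $a$ if asked about $U$, and $a-\lambda(W_e)$ if asked about $R$.

Maintain the same list in the real game. Conditioned on the transcript, $R$ is a uniform solution of $\Gamma$ before the challenge, and $U$ is one after it. This holds by induction. An answer conditions on exactly the appended equation. The challenge is determined by the transcript, and translation by $W_e$ maps the old solution set bijectively onto the new one. So every simulated answer has the correct conditional distribution. ∎

### 4.2 Sumcheck strategies

Let $p>d\ge1$ with $p$ an odd prime. View $\mathbb F_p^{\le n}$ as a tree with root $\emptyset$ and leaves $\mathbb F_p^n$.

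**Definition 4.3.** A *strategy* is a function $\tau:\mathbb F_p^{\le n}\to\mathbb F_p$ such that, at every internal node $v$, the function $\tau(v,X)$ is a polynomial of degree at most $d$ and $\tau(v,0)+\tau(v,1)=\tau(v)$.

Strategies form a vector space.

**Lemma 4.4.**

1. *The functionals $\tau\mapsto\tau(v)$ are succinct, with $s=\mathrm{poly}(n,d,\log p)$.*
2. *A strategy with $\tau(\emptyset)\ne0$ vanishes at a uniform leaf with probability at most $nd/p$.*

*Proof.* Given $\tau(v)$, the permitted polynomials at $v$ are exactly
$$\tau(v,X)=\tfrac12\tau(v)+\sum_{j=1}^d g_{v,j}\left(X^j-\tfrac12\right),\qquad g_{v,j}\in\mathbb F_p .\tag{1}$$
So $\tau(\emptyset)$ and the $g_{v,j}$ are free coordinates on the space. By (1), each value $\tau(v)$ is an explicit linear form in at most $nd+1$ of them. Thus $q$ values involve at most $q(nd+1)$ coordinates, and Gaussian elimination gives the basis.

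For the second part, if $\tau(v)\ne0$ then $\tau(v,X)$ is a nonzero polynomial. It therefore vanishes at a random child with probability at most $d/p$. Sum over the $n$ levels. ∎

### 4.3 Multilinear polynomials

**Lemma 4.5.** *On multilinear polynomials in $m$ variables over $\mathbb F$, the functionals $F\mapsto F(z)$ with $z\in\mathbb F^m$ are succinct.*

*Proof.* Given $z_1,\dots,z_q$, let $V_j\subseteq\mathbb F^q$ consist of the vectors $(F(z_1),\dots,F(z_q))$ with $F$ multilinear in the first $j$ variables. Then $V_0$ is spanned by the all-ones vector, and
$$V_j=V_{j-1}+\mathrm{diag}(z_{1,j},\dots,z_{q,j})\,V_{j-1}.$$
A basis of $V_{j-1}$ thus gives at most $2q$ vectors spanning $V_j$. Reduce them to a basis, and continue until $j=m$. ∎

## 5 Perfect zero knowledge for counting problems

The language #3SAT consists of the pairs $(\Phi,N)$ where $\Phi$ is a 3-CNF formula with exactly $N$ satisfying assignments. Let $\Phi$ have $n$ variables, all of which occur in it, and $c$ clauses.

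**Theorem 5.1** (formal statement of Theorem 1.1). *#3SAT has a public-coin, non-adaptive IPCP that is PZK against any number of queries, with these parameters:*

| Parameter | Value |
|---|---|
| rounds | $n+1$ |
| proof length | $2^{O(n\log n)}$ |
| query complexity, verifier time | $\mathrm{poly}(c)$ |
| prover space | $\mathrm{poly}(c)$ |
| soundness error | $1/2$ |

In [BCFGRS16] the length is written $\exp(n)$, for a table with more than $2^{n^2}$ entries. As there, the space bound assumes two-way access to the prover's random tape.

Delete repeated clauses, so that $c=O(n^3)$, and put $d=3c$. Let $P$ be the usual arithmetization of $\Phi$: the product over all clauses of $1-\prod(1-\text{literal})$. It has individual degree at most $d$, is easy to evaluate, and agrees with $\Phi$ on $\{0,1\}^n$. Modulo any odd prime $p>d$, the partial sums
$$\sigma(v)=\sum_{a\in\{0,1\}^{n-|v|}}P(v,a)$$
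form a strategy. Its root value is the true count $N^*$, and it equals $P$ on the leaves.

**Construction 5.2.** The verifier rejects unless $0\le N\le2^n$. For each of the $n$ smallest primes $p>4(nd+1)$, in parallel and independently, the parties do the following over $\mathbb F_p$.

1. The prover samples a uniform strategy $\tau$ with $\tau(\emptyset)=0$. It sends the leaf values of $\tau$ as an oracle $\pi$.
2. The verifier sends a uniform $\rho$ and sets $y_0=\rho N$. Let $U=\tau+\rho\sigma$.
3. For $i=1,\dots,n$, the prover sends the polynomial $u_i(X)=U(v_1,\dots,v_{i-1},X)$, of degree at most $d$. The verifier checks that $u_i(0)+u_i(1)=y_{i-1}$. It draws a uniform $v_i$, sets $y_i=u_i(v_i)$, and sends $v_i$ if $i<n$.
4. With $v=(v_1,\dots,v_n)$, the verifier checks that $y_n=\pi(v)+\rho P(v)$.

*Proof of Theorem 5.1.*

**Efficiency.** By Chebyshev's bound the primes are at most $\mathrm{poly}(n)$, so every party can find them by trial division. The prover reads the $g_{v,j}$ off its random tape, computes $\tau$ by (1), and computes $\sigma$ by direct summation. The stated bounds follow.

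**Completeness.** If $N=N^*$, then $U$ is a strategy with root value $\rho N$ and leaf values $\pi+\rho P$.

**Soundness.** Suppose $0<|N-N^*|\le2^n$. The product of the primes exceeds $2^n$, so one of them, $p$, does not divide $N-N^*$. Consider the copy for $p$. Fix the prover's coins and the verifier's coins in the other copies. This fixes an arbitrary table $\pi$.

We may assume that the prover always passes the checks in Step 3, since otherwise it has already lost. For each $\rho$, its messages then form a strategy $U_\rho$ with root value $\rho N$. Put $\tau_\rho=U_\rho-\rho\sigma$. Step 4 passes exactly when $\tau_\rho(v)=\pi(v)$.

The root values $\tau_\rho(\emptyset)=\rho(N-N^*)$ are distinct for distinct $\rho$. Let $\varepsilon$ be the probability that this copy accepts, and let $\rho'$ be an independent copy of $\rho$. Apply Cauchy–Schwarz, and then Lemma 4.4(2) to $\tau_\rho-\tau_{\rho'}$:
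$$\varepsilon^2\le\mathbb E_v\Big[\Pr_\rho[\tau_\rho(v)=\pi(v)]^2\Big]\le\Pr_{v,\rho,\rho'}[\tau_\rho(v)=\tau_{\rho'}(v)]\le\frac1p+\frac{nd}p\le\frac14 .$$

**Perfect zero knowledge.** Each copy is a masking game on the space of strategies, with $\Gamma_0=\{\tau(\emptyset)=0\}$ and $W_\rho=\rho\sigma$. An oracle query asks for the value of the mask at a leaf. A prover message is determined by $d+1$ values of $U$.

Lemma 4.2 therefore needs $W_\rho$ only at the root, where it equals $\rho N$, and at queried leaves $v$, where it equals $\rho P(v)$. The simulator can compute both.

Finally, replace the $n$ independent copies by their simulators one at a time. At each step, regard the verifier together with the other copies as the adversary. No replacement changes the distribution of the view. ∎

## 6 Proximity proofs as multilinear evaluations

### 6.1 Multilinear lifts

Let $\kappa$ be a power of two and let $\mathbb F=\mathbb F_{2^\kappa}$. This field can be constructed deterministically in time $\mathrm{poly}(\kappa)$ [Sho90]. Let $\varphi(X)=X^2+X$, let $\varphi^j$ be its $j$-th iterate, and let $K_j\subseteq\mathbb F$ be the kernel of $\varphi^j$.

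The map $\varphi$ is $\mathbb F_2$-linear with kernel $\{0,1\}$. Since $\kappa$ is a power of two, $\varphi^\kappa(z)=z^{2^\kappa}+z=0$ on $\mathbb F$. So $\varphi$ is a single nilpotent Jordan block. Hence $|K_j|=2^j$ and $\varphi^k(K_{j+k})=K_j$ whenever $j+k\le\kappa$.

Define the curve
$$\gamma_m(X)=(X,\varphi(X),\dots,\varphi^{m-1}(X)).$$
Substituting $\gamma_m$ into the multilinear monomials gives one polynomial of each degree $0,\dots,2^m-1$. So every polynomial of degree less than $2^m$ equals $F\circ\gamma_m$ for a unique multilinear $F$, which we call its *lift*. For $m=k+l$,
$$\gamma_m(z)=\big(\gamma_k(z),\,\gamma_l(\varphi^k(z))\big).\tag{2}$$

**Definition 6.1.** For $1\le m\le\kappa-3$, an *$m$-domain* is an $\mathbb F_2$-subspace $L\subseteq\mathbb F$ that contains $K_{m+3}$ with index 1 or 2. The code $\mathrm{RS}_m(L)$ consists of the evaluations on $L$ of polynomials of degree less than $2^m$.

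### 6.2 The test

The test below and its soundness analysis are those of [BS08], adapted to these domains. What matters for simulation is the form of the honest proof.

**Theorem 6.2.** *There is an absolute constant $C$ such that, for every $m$-domain $L$, there are points $z_1,\dots,z_S\in\mathbb F^m$ with $S=O(m^52^m)$ and a non-adaptive test with the following properties. The test has oracle access to $u:L\to\mathbb F$ and $\Pi\in\mathbb F^S$, and reads at most 32 symbols.*

- ***Completeness.*** *For multilinear $F$, the test always accepts $u=F\circ\gamma_m$ with the proof $\Pi(F)=(F(z_1),\dots,F(z_S))$.*
- ***Soundness.*** *For all $u$ and $\Pi$, the test rejects with probability at least $C^{-\lceil\log m\rceil}\Delta(u,\mathrm{RS}_m(L))$.*
- ***Efficiency.*** *The test and the map $i\mapsto z_i$ take time $\mathrm{poly}(\kappa)$. The proof $\Pi(F)$ can be computed from the codeword $u$ in time $2^m\mathrm{poly}(\kappa)$.*

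*Proof.* If $m=1$, the proof is empty, and the test reads all of $u$ and checks membership in the code.

For $m\ge2$, let $k=\lfloor m/2\rfloor$, $l=\lceil m/2\rceil$ and $A=K_{k+3}$. The space $B=\varphi^k(L)$ is an $l$-domain. For $y\in B$, the *fibre* $\{z:\varphi^k(z)=y\}$ is a coset of $K_k$, and these fibres partition $L$. Let $L_y$ be the span of $A$ and the fibre of $y$. It is a $k$-domain. The set $A$ is at least half of $L_y$, and the fibre is at least $1/16$ of it.

A proof consists of:

- a table $g(x,y)$, for $y\in B$ and $x\in L_y$;
- for each $x\in A$, a recursive proof for the column $g(x,\cdot)$ on $B$;
- for each $y\in B$, a recursive proof for the row $g(\cdot,y)$ on $L_y$.

Whenever $\varphi^k(x)=y$, the test ignores the table entry and takes $g(x,y)$ to be $u(x)$. With probability $1/2$ it recursively tests a uniform column. Otherwise it recursively tests a uniform row.

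**Completeness.** The honest table is $g(x,y)=F(\gamma_k(x),\gamma_l(y))$. By (2), it agrees with $u$ on the fibres. Column $x$ has lift $F(\gamma_k(x),\cdot)$, and row $y$ has lift $F(\cdot,\gamma_l(y))$. We use the honest proofs for these lifts, so the test accepts by induction.

Both lifts are restrictions of $F$. By induction, every symbol is therefore a value of $F$. Its point is computed from its address by prepending $\gamma_k(x)$ or appending $\gamma_l(y)$ at each level.

**Soundness.** Let $\alpha_y$ be the distance of row $y$ from $\mathrm{RS}_k(L_y)$, and let $\alpha$ be the average of the $\alpha_y$. Let $\beta$ be the average distance of a column from $\mathrm{RS}_l(B)$.

Restricting a row to $A$ at most doubles its distance. So Lemma 3.2, applied on $A\times B$, gives $G$ with $\deg_XG<2^k$ and $\deg_YG<2^l$ such that
$$\mathbb E_y[\eta_y]\le C_0(2\alpha+\beta),$$
where $\eta_y$ is the distance between $g(\cdot,y)$ and $G(\cdot,y)$ on $A$.

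We claim that $g(\cdot,y)$ and $G(\cdot,y)$ differ on at most a $16\alpha_y+2\eta_y$ fraction of the fibre of $y$. Take a codeword nearest to row $y$. If it is $G(\cdot,y)$, the fraction is at most $16\alpha_y$. If not, it differs from $G(\cdot,y)$ on more than half of $A$. Then $2\alpha_y+\eta_y\ge1/2$, and the claimed bound is at least 1.

The polynomial $G(X,\varphi^k(X))$ has degree less than $2^m$. Averaging the claim over $y$ gives
$$\Delta(u,\mathrm{RS}_m(L))\le16\alpha+2C_0(2\alpha+\beta)\le C\cdot\frac{\alpha+\beta}2,\qquad C=32+8C_0 .$$
Both $\lceil\log k\rceil$ and $\lceil\log l\rceil$ are at most $\lceil\log m\rceil-1$. By induction, the test rejects with probability at least $C^{1-\lceil\log m\rceil}(\alpha+\beta)/2$, which proves the bound.

**Efficiency.** Pad proofs with copies of $F(0,\dots,0)$, so that their length $S(m)$ satisfies $S(1)=0$ and
$$S(m)=2^{m+8}+2^{k+3}S(l)+2^{l+4}S(k).$$
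Then $S(m)/2^m=O(24^{\lceil\log m\rceil})=O(m^5)$. Addresses are computed by linear algebra over $\mathbb F_2$.

For the prover, write $F=F_0+Z_1F_1$, where $Z_1$ is the first variable. Then
$$F(\gamma_m(z))=F_0(\gamma_{m-1}(\varphi(z)))+z\,F_1(\gamma_{m-1}(\varphi(z))).$$
This is the additive FFT. It evaluates $F\circ\gamma_m$ on any subspace $M\supseteq K_m$ in $O(m|M|)$ operations. Run backwards on the pairs $z,z+1$, it recovers $F$ from $u$. Applied to each half of the variables, it gives all row lifts, all column lifts and the table in $O(m2^m)$ operations. The total time thus obeys the recurrence for $S$, up to a factor $\mathrm{poly}(\kappa)$. ∎

## 7 Perfect zero knowledge for nondeterministic time

**Theorem 7.1** (formal statement of Theorem 1.2). *Let $T(n),b(n)\le2^{n^{O(1)}}$. Every relation in NTIME(T) has a public-coin, non-adaptive IOP over $\{0,1\}$ that is PZK against $b$ queries, with these parameters:*

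| Parameter | Value |
|---|---|
| rounds | $2$ |
| proof length | $\tilde O(T+b)$ |
| query complexity | $\mathrm{polylog}(T+b)$ |
| prover time | $\mathrm{poly}(n)\cdot\tilde O(T+b)$ |
| verifier time | $\mathrm{poly}(n+\log(T+b))$ |
| soundness error | $1/2$ |

### 7.1 From a PCP to clauses

Take the PCP of Theorem 3.1. For each of its $\tilde O(T)$ coin strings, add a variable for each gate of the decision circuit. Write 3-clauses saying that every gate is computed correctly and that the output is 1.

Let $\omega$ be a pair of independent coin strings. It selects the clauses of both circuits, padded by repetition to a fixed number $t=\mathrm{polylog}\,T$. There are $\ell=\tilde O(T)$ variables in all, and the clauses are computed from the instance and $\omega$ in time $\mathrm{poly}(n+\log T)$. Moreover:

- a witness yields, in time $\mathrm{poly}(n)\cdot\tilde O(T)$, an assignment that satisfies the selected clauses for *every* $\omega$;
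- on a false instance, every assignment violates a selected clause with probability at least $3/4$.

### 7.2 The protocol

Let $m$ be least such that $D:=2^{m-2}\ge\ell+(3t+1)b$. Let $\kappa$ be the least power of two with $\kappa\ge m+4$. Put $L=K_{m+3}$ and fix $\theta\in\mathbb F\setminus L$. Name the $\ell$ variables by distinct elements $i\in L$. Note that $\theta+i\notin L$, and that $z\mapsto z+i$ permutes $L$.

Suppose the $j$-th selected clause says that some variable $i_\nu$ has value $s_\nu\in\{0,1\}$, for $\nu=1,2,3$. Given a word $f:L\to\mathbb F$ and coefficients $\rho_0,\dots,\rho_t$, define words on $L$ by
$$h_0=f,\qquad h_j(z)=\frac{\prod_{\nu=1}^3\big(f(z+i_\nu)-s_\nu\big)}{z-\theta},\qquad h=\sum_{j=0}^t\rho_jh_j .\tag{3}$$
Each value of $h$ is computed from $3t+1$ values of $f$.

**Construction 7.2.**

1. The prover computes its assignment $a$. It samples a uniform polynomial $f$ of degree less than $D$ with $f(\theta+i)=a_i$ for every variable $i$. It also samples a uniform multilinear $R$ in $m$ variables. It sends the evaluations on $L$ of $f$ and of $r=R\circ\gamma_m$.
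2. The verifier sends a uniform $\omega$ and uniform $\rho_0,\dots,\rho_t\in\mathbb F$.
3. The prover sends $\Pi(R+W)$, where $W$ is the lift of $h$.
4. The verifier runs the test of Theorem 6.2 on $u=r+h$ and this proof, independently $\lceil64\,C^{\lceil\log m\rceil}\rceil$ times. It accepts if every run accepts.

### 7.3 Proof of Theorem 7.1

**Efficiency.** We have $2^m=\tilde O(T+b)$ and $\kappa=O(m)$. The verifier runs $\mathrm{poly}(m)$ tests, and each value of $u$ costs it $3t+2$ symbols. The prover obtains $f$ and $r$ by fast interpolation and evaluation, and computes $h$ pointwise. The stated bounds now follow from Theorem 6.2.

**Completeness.** For every $\omega$, the assignment satisfies each selected clause. So each numerator in (3), as a polynomial, vanishes at $\theta$. Hence $h$ is the evaluation of a polynomial of degree less than $3D<2^m$, and $W$ exists. The lift of $u$ is $R+W$, so every test accepts.

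**Soundness.** Fix a false instance and arbitrary words $f$ and $r$. We first show that, with probability at least $3/4$ over $\omega$, some $h_j$ has distance at least $1/8$ from $\mathrm{RS}_m(L)$.

If $h_0=f$ has such distance, we are done. Otherwise $f$ is within $1/8$ of a polynomial $f^*$ of degree less than $2^m$. Set $a_i=1$ if $f^*(\theta+i)=1$, and $a_i=0$ otherwise. With probability at least $3/4$, this assignment violates a selected clause, say the $j$-th. Then
$$Q(X)=\prod_{\nu=1}^3\big(f^*(X+i_\nu)-s_\nu\big)$$
is nonzero at $\theta$.

Let $G$ be any polynomial of degree less than $2^m$. Then $Q-(X-\theta)G$ is nonzero and has degree at most $3\cdot2^m$, so it vanishes on at most $3/8$ of $L$. Also, $(z-\theta)h_j(z)=Q(z)$ on all but $3/8$ of $L$. Hence $h_j$ agrees with $G$ on at most $3/4$ of $L$, as required.

Now fix such a $j$, and fix all coefficients except $\rho_j$. At most one value of $\rho_j$ puts $u$ at distance less than $1/16$ from the code. Two such values would, by subtraction, put $h_j$ at distance less than $1/8$. So, except with probability $1/|\mathbb F|\le1/8$, the word $u$ has distance at least $1/16$. In that case all the tests accept with probability at most $e^{-4}<1/8$, whatever the second message is.

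The total error is at most $1/4+1/8+1/8=1/2$.

**Perfect zero knowledge.** First fix the honest prover's $f$, and give the simulator oracle access to it on $L$. Queries to $f$ are answered directly. The rest of the interaction is a masking game on multilinear polynomials, with $\Gamma_0$ empty, challenge $e=(\omega,\rho_0,\dots,\rho_t)$ and $W_e=W$:

- a query to $r$ at $z$ asks for $R(\gamma_m(z))$;
- a query to position $i$ of the second message asks for $U(z_i)$, where $U=R+W$.

By Lemmas 4.2 and 4.5, this game can be simulated exactly, given $W(\gamma_m(z))=h(z)$ for each $z$ at which $r$ is queried. By (3), the whole simulation reads at most $(3t+1)b\le D-\ell$ values of $f$ on $L$.

Now let $f$ be random, as in Step 1. It is uniform among polynomials of degree less than $D$, subject to $\ell$ prescribed values outside $L$. By interpolation, its values at any $D-\ell$ points of $L$ are independent and uniform. So every sequence of at most $D-\ell$ adaptive queries and answers is as likely under $f$ as under a uniformly random function on $L$.

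The simulator therefore replaces $f$ by a random function, sampled as it is queried. This leaves the distribution of the view unchanged and uses no witness. On $q$ queries, the simulator runs in time $\mathrm{poly}(n+m+t+q)=\mathrm{poly}(n+q)$. ∎

## Appendix A. Prior work and sources of ideas

**Closest work.** Both theorems are due to [BCFGRS16]. Masking by a random codeword, and hiding a witness by bounded independence, come from that paper and from [BCGV16]. Lemma 4.2 restates their simulation argument. Lemma 4.5 is a special case of the algorithm of Raz and Shpilka [RS05], which was applied to stateful sampling in [BW04] and [BCFGRS16].

**Later work.** PZK IPCPs for NEXP appear in [CFS17]. PZK PCPs for #P and for NEXP appear in [GOS24] and [GOS25]. These works build on the sampler for random multivariate polynomials, and they do not aim at quasilinear length. For polynomial $T$ and $b$, there are now PZK PCPs of length $\tilde O(T+b^2)$ [ZOGS26] and $\tilde O(T+b)$ [PF26]. They remove the interaction, using sheaf codes and a locator lemma respectively.

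**Other borrowed ideas.**

- Section 5 builds on the sumcheck protocol [LFKN92]. Libra [XZZPS19] masks it with one univariate polynomial per round, under a cryptographic commitment; we use one per node. Our Cauchy–Schwarz step is the familiar one from the Johnson bound and the reset lemma [BP02].
- In Section 6, the spaces $K_j$ are Cantor's [Can89], and the polynomial basis and FFT are those of [LCH14]. Reading a codeword as a multilinear polynomial is familiar from folding-based commitments such as [ZCF24].
- Section 7 commits to a PCP and proves that it would be accepted, as in [Kil92]. It uses packed secret sharing [FY92], products of shares [BGW88], and opening by division [KZG10].

We have not seen the following two steps elsewhere: masking by a random strategy with no test of the oracle, and reducing the simulation of the proofs of [BS08] to Lemma 4.5.

## References

- [AH91] W. Aiello, J. Håstad. Statistical zero-knowledge languages can be recognized in two rounds. JCSS, 1991.
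- [BCFGRS16] E. Ben-Sasson, A. Chiesa, M. A. Forbes, A. Gabizon, M. Riabzev, N. Spooner. On probabilistic checking in perfect zero knowledge. arXiv:1610.03798. Revised as *Zero knowledge protocols from succinct constraint detection*, TCC 2017.
- [BCGT13] E. Ben-Sasson, A. Chiesa, D. Genkin, E. Tromer. On the concrete efficiency of probabilistically-checkable proofs. STOC 2013.
- [BCGV16] E. Ben-Sasson, A. Chiesa, A. Gabizon, M. Virza. Quasilinear-size zero knowledge from linear-algebraic PCPs. TCC 2016-A.
- [BCS16] E. Ben-Sasson, A. Chiesa, N. Spooner. Interactive oracle proofs. TCC 2016-B.
- [BGHSV05] E. Ben-Sasson, O. Goldreich, P. Harsha, M. Sudan, S. Vadhan. Short PCPs verifiable in polylogarithmic time. CCC 2005.
- [BGW88] M. Ben-Or, S. Goldwasser, A. Wigderson. Completeness theorems for non-cryptographic fault-tolerant distributed computation. STOC 1988.
- [BP02] M. Bellare, A. Palacio. GQ and Schnorr identification schemes. CRYPTO 2002.
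- [BS08] E. Ben-Sasson, M. Sudan. Short PCPs with polylog query complexity. SIAM J. Comput., 2008.
- [BW04] A. Bogdanov, H. Wee. A stateful implementation of a random function supporting parity queries over hypercubes. RANDOM 2004.
- [Can89] D. G. Cantor. On arithmetical algorithms over finite fields. J. Combin. Theory A, 1989.
- [CFS17] A. Chiesa, M. A. Forbes, N. Spooner. A zero knowledge sumcheck and its applications. arXiv:1704.02086.
- [For87] L. Fortnow. The complexity of perfect zero-knowledge. STOC 1987.
- [FY92] M. Franklin, M. Yung. Communication complexity of secure computation. STOC 1992.
- [GOS24] T. Gur, J. O'Connor, N. Spooner. Perfect zero-knowledge PCPs for #P. STOC 2024.
- [GOS25] T. Gur, J. O'Connor, N. Spooner. A zero-knowledge PCP theorem. STOC 2025.
- [Kil92] J. Kilian. A note on efficient zero-knowledge proofs and arguments. STOC 1992.
- [KR08] Y. Kalai, R. Raz. Interactive PCP. ICALP 2008.
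- [KZG10] A. Kate, G. Zaverucha, I. Goldberg. Constant-size commitments to polynomials and their applications. ASIACRYPT 2010.
- [LCH14] S.-J. Lin, W.-H. Chung, Y. S. Han. Novel polynomial basis and its application to Reed–Solomon erasure codes. FOCS 2014.
- [LFKN92] C. Lund, L. Fortnow, H. Karloff, N. Nisan. Algebraic methods for interactive proof systems. JACM, 1992.
- [PF26] I. Park, C. Fan. Zero knowledge for free up to linear query bounds: quasilinear-size constant-query zero-knowledge PCPs. arXiv:2610.29066.
- [PS94] A. Polishchuk, D. Spielman. Nearly-linear size holographic proofs. STOC 1994.
- [RRR16] O. Reingold, G. Rothblum, R. Rothblum. Constant-round interactive proofs for delegating computation. STOC 2016.
- [RS05] R. Raz, A. Shpilka. Deterministic polynomial identity testing in non-commutative models. Computational Complexity, 2005.
- [Sho90] V. Shoup. New algorithms for finding irreducible polynomials over finite fields. Math. Comp., 1990.
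- [XZZPS19] T. Xie, J. Zhang, Y. Zhang, C. Papamanthou, D. Song. Libra: succinct zero-knowledge proofs with optimal prover computation. CRYPTO 2019.
- [ZCF24] H. Zeilberger, B. Chen, B. Fisch. BaseFold: efficient field-agnostic polynomial commitment schemes from foldable codes. CRYPTO 2024.
- [ZOGS26] Zeilberger, O'Connor, Gur, Spooner. Preprint, 2026. Cited as described in [PF26].
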